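\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ml}{\langle}
\newcommand{\mr}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\rank}{rk}
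\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Fundamental groups in positive flag curvature]{Finsler manifolds with positive flag curvature and arbitrary finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

By the theorems of Bonnet--Myers and Synge, a closed Finsler manifold with positive flag curvature has finite fundamental group, of order at most two if the dimension is even \cite{BCS}. Which finite groups occur in odd dimensions is a classical problem. For Riemannian metrics Chern asked whether all abelian subgroups must be cyclic. The groups $\Z_2^2$ and $\Z_3^2$ were later shown to occur \cite{Sh,Ba,GS}, and Rong conjectured that there is always a cyclic subgroup whose index is bounded in terms of the dimension, cf.\ \cite{Ro}.

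In the Finsler case the search for examples has concentrated on homogeneous spaces $G/H$. There positive curvature forces $\rank G-\rank H\le 1$, and for reversible metrics Xu and Ziller reduced the classification to the Riemannian list and five further candidates \cite{XDHH,XD,XZ}. Deformations of nonnegatively curved metrics have recently produced new Riemannian examples, see e.g.\ \cite{BH,GFL,Ot}. But as far as we know there is no closed positively curved manifold in the literature, Riemannian or Finsler, whose fundamental group contains $\Z_p^3$ for a prime $p$. We show that for Finsler metrics finiteness is the only restriction.

\begin{main}
Let $G$ be a compact connected semisimple Lie group of even dimension $d>0$ and $\Gamma\subset G$ a finite subgroup. If $k\ge 3d^2$, then
$$M=\Gamma\backslash G\times\Sph^{2k+1}$$
admits a Finsler metric with positive flag curvature.
\end{main}

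Finsler metrics are understood to be smooth and strongly convex away from the zero section, but not necessarily reversible. By Synge's theorem the parity assumption cannot be dropped when $\Gamma\neq 1$. Every finite group embeds in $\SU(n)$ for some odd $n$, and $k$ does not depend on $\Gamma$. Hence:

\begin{cor*}
A group is the fundamental group of a closed Finsler manifold with positive flag curvature if and only if it is finite. For each $r$, all finite abelian groups with $r$ generators occur in one fixed dimension.
\end{cor*}

In particular the Finsler analogue of Rong's conjecture is false. Our construction uses irreversibility in an essential way, and we do not know whether the Corollary holds for reversible metrics.

\bigskip

The proof has two parts. Lempert and Sz\H{o}ke showed that curvature is nonnegative when the Jacobi curves extend holomorphically to the upper half plane \cite{LS}, see \cite{Br,DK} for related complex structures in Finsler geometry. We turn this into an integral formula for the curvature. We then move $M$ in an imaginary direction in its complexification, and use a formal version of the Iwasawa factorization of loop groups \cite{PS} to obtain new metrics with the same extension property. For a generic direction they are positively curved away from some families of short closed geodesics.

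On these families we add a slow flow. At its rest points a magnetic term makes the curvature positive, and this is where the parity of $d$ enters. Elsewhere the slow motion drives an almost resonant oscillation in the sphere factor, which supplies the missing curvature. The rotation of the sphere used throughout is that of the Katok examples \cite{Ka,Zi}.

\section{Preliminaries}

Let $W=T^*M\setminus 0$, with $\omega=\sum dx_i\wedge dp_i$ and $\omega(X_H,\cdot)=dH$. Hamiltonians on $W$ are smooth and homogeneous of degree one. Their flows act on the symplectic bundle $\cK$, the kernel of the canonical one form modulo the radial direction. The vertical vectors define a Lagrangian subbundle $V\subset\cK$.

The \emph{affine part} of a curve $\eta$ in a symplectic vector space is $\xi(t)=\xi_0+t\xi_1$, where $\xi_0=\eta(0)$ and $\xi_1=\dot\eta(0)$. We set
$$Q(\eta)=\tfrac32\,\omega(\dot\eta,\ddot\eta)+\tfrac12\,\omega(\eta,\dddot\eta)\quad\text{at }t=0,\qquad \|\xi\|_\tau^2=\tau^3|\xi_0|^2+\tau|\xi_1|^2 .$$
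A curve $\ell(t)$ of isotropic subspaces is called \emph{positive} if $Q(\eta)>0$ whenever $\eta(t)\in\ell(t)$ and $\xi\ne0$.

\begin{lem}\label{crit}
Let $H>0$ be a Hamiltonian with flow $\phi_t$, let $\Theta$ be a homogeneous symplectomorphism, and $V'=\Theta^*V$. If all Jacobi curves $d\phi_{-t}V'(\phi_tz)\subset\cK_z$ are positive, then $H\circ\Theta^{-1}$ is dual to a Finsler metric with positive flag curvature.
\end{lem}
\begin{proof}
We can assume that $\Theta$ is the identity. For $\eta=t\zeta(t)$ we have $Q(\eta)=3\omega(\zeta,\dot\zeta)$, which is three times the fibre Hessian of $H$ on $\zeta(0)$. Thus $H$ is dual to a Finsler metric. The Jacobi curves of a Finsler metric have frames $e=(e_i)$ with $\omega(e_i,\dot e_j)=\delta_{ij}$, $\omega(\dot e_i,\dot e_j)=0$ and $\ddot e=-eR$, where $R$ is the Riemann curvature in a parallel orthonormal frame normal to the geodesic, see \cite{DV}. For $\eta=\sum a_ie_i$ this gives $Q(\eta)=3|\dot a|^2+\ml Ra,a\mr$.
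\end{proof}

\begin{lem}\label{frame}
Let $A(t)$ be symplectic with $A(0)=1$, and let $N=A^{-1}\dot A$ and $B=\omega(\cdot,N\cdot)$. Then $Q(A\eta)=Q(\eta)+Q(A\xi)$, and
\begin{multline}\label{QA}
Q(A\xi)=3B(\xi_1,\xi_1)+3\dot B(\xi_1,\xi_0)+3B(\xi_1,N\xi_0)\\
+B(N\xi_0,N\xi_0)+\dot B(N\xi_0,\xi_0)+\tfrac12\ddot B(\xi_0,\xi_0).
\end{multline}
\end{lem}
\begin{proof}
We have $Q(A\eta)-Q(A\xi)=\frac32\omega(\xi_1+N\xi_0,\ddot\eta)+\frac12\omega(\xi_0,\dddot\eta+3N\ddot\eta)$, and the terms containing $N$ cancel since $B$ is symmetric. For \eqref{QA} insert $\ddot A=\dot N+N^2$ and $\dddot A=\ddot N+\dot NN+2N\dot N+N^3$.
\end{proof}

If $A^{-1}$ is the linearization of a Hamiltonian flow in Darboux coordinates, then $B(t)$ is the Hessian of the Hamiltonian along the orbit.

The following special case is a version of Cheeger's deformation \cite{Ch}. Let $H$ be a convex function of commuting Hamiltonians, and $\hat H$ their linear combination with $d\hat H=dH$ at $z$. The flow of $H-\hat H$ fixes $z$, and its inverse has derivative $1+tN$, where $B\ge0$ is constant and $B(N\cdot,\cdot)=0$. We call $1+tN$ a \emph{shear}. It satisfies
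\begin{equation}\label{shear}
Q((1+tN)\eta)\ge Q(\eta).
\end{equation}

Now identify the symplectic vector space with $\C^n$, where $\omega(a,b)=\im\bar a^Tb$. The reflection in a Lagrangian subspace has the form $\zeta\mapsto Z\bar\zeta$, with $Z$ symmetric and unitary. For a curve $\ell(t)$, $t\in\R$, of Lagrangian subspaces and $\eta(t)\in\ell(t)$ let
$$\cE=\frac3\pi\int_\R\frac{\dist(\xi(t),\ell(t))^2}{t^4}\,dt=\frac3{4\pi}\int_\R\frac{|\xi-Z\bar\xi|^2}{t^4}\,dt .$$

\begin{lem}\label{integral}
If $Z(t)=\int e^{i\nu t}dm(\nu)$ for a matrix valued measure $m$ with finite moments, then
$$|Q(\eta)-\cE|\le C\int_{\nu<0}\|\xi\|_{|\nu|}^2\,d|m|(\nu).$$
\end{lem}
\begin{proof}
Let $g=|\xi|^2-\bar\xi^TZ\bar\xi$. If $\xi(t)=a+ib$ with $a,b\in\ell(t)$, then $g=2|b|^2+2i\ml a,b\mr$. Since $\xi-\eta=O(t^2)$, we have $b=O(t^2)$ and $g=2i\omega(\eta,\xi)+O(t^4)$. Hence $g'''(0)=-4iQ(\eta)$. If $u=q(t)e^{i\nu t}$ with $q$ a quadratic polynomial, the finite part of $\int u\,t^{-4}dt$ equals $\frac{\pi i}6\sgn(\nu)u'''(0)$ by the residue theorem. Therefore
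$$\int\frac{\re g}{t^4}\,dt=\re\frac{\pi i}6\big(g'''(0)-2g_-'''(0)\big),\qquad g_-=-\int_{\nu<0}e^{i\nu t}\,\bar\xi^Tdm(\nu)\bar\xi ,$$
and so $|Q(\eta)-\cE|\le\frac12|g_-'''(0)|$.
\end{proof}

A \emph{test function} for an open interval is a function $K$ whose Fourier transform is smooth with compact support in the interval. A finite sum $S=\sum q_\nu(t)e^{i\nu t}$ with polynomial coefficients has a frequency in the interval if and only if $\int\bar KS\ne0$ for some test function.

\section{The model flows}

We identify $T^*M$ with $TM$ using a biinvariant metric on $G$ and the unit metric on $\Sph^{2k+1}\subset\C^{k+1}$. We trivialize $T(\Gamma\backslash G)$ by left invariant fields and write $z=(x,\mu,y,p)$ with $\mu\in\fg$ and $p\in T_y\Sph^{2k+1}$. Let $r=|p|$.

Let $\ft_+\subset\ft$ be a closed Weyl chamber, $\fa=\ft\oplus\R$ and $\fa_+=\ft_+\times[0,\infty)$. We write $v=(v_G,\rho)$ for elements of $\fa$. By the \emph{roots} we mean the positive roots of $G$ together with $2\rho$, and by the Weyl group the group generated by their reflections. Set $\lambda(z)=(\mu_+,r)\in\fa_+$, where $\mu=\Ad_g\mu_+$, and $L_v=\ml v,\lambda\mr$.

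Let $\fa_z$ be the common kernel of the roots which vanish on $\lambda(z)$. The functions $L_v$, $v\in\fa_z$, are smooth near $z$ and generate a torus action \cite{GuS}. The flow of $L_v$ sends $(x,\mu)$ to $(x\exp tv_\mu,\mu)$, where $v_\mu=\Ad_gv_G$, and moves $(y,p)$ along its great circle with speed $\rho$.

Let $J_j$, $0\le j\le k$, generate the rotation of the coordinate $y_j$. For constants $c_j$ fixed in Section 3, let
$$J=\sum c_jJ_j,\qquad R_t=\mathrm{diag}(e^{ic_jt}),\qquad I_v=L_v+J .$$
In this section $\phi_t$ is the flow of $I_v$, where $v\in\fa_z\cap\fa_+$.

The flow of $J$ preserves $V$, so it does not affect $\phi_t^*V$. Let $E(v)\subset V$ be the image of $\fz(v_\mu)\oplus\R p$ if $\rho>0$, and of $\fz(v_\mu)\oplus T_y\Sph^{2k+1}$ if $\rho=0$, where $\fz$ denotes the centralizer. For $e$ in these spaces, $\phi_t$ maps the vertical line $z+se$, for small $s$, affinely to a vertical line $z(t)+se(t)$. Thus $E(v)\subset\phi_t^*V$.

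\begin{lem}\label{adapted}
Near any point $z_*$ there is a symplectic trivialization $\cK\cong\C^n$, called an adapted frame, in which $V=\R^n$ and, for all $v\in\fa_{z_*}$, the reflection in $\phi_t^*V$ is the diagonal matrix $Z_0(t)$ with entries $e^{i\alpha(v)t}$. Here each $\alpha$ is a root or zero, and does not depend on the point.
\end{lem}
\begin{proof}
Let $\alpha\neq0$ be the restriction of a root to $\fa_{z_*}$, and $V_\alpha\subset V$ the sum of the corresponding root planes, or the vectors normal to $y$ and $p$ if $\alpha=2\rho$. We claim that there is a linear map $a\mapsto a^*$ from $V_\alpha$ to $\cK$ with
\begin{equation}\label{rot}
d\phi_{-t}\,a(t)=\cos(\alpha(v) t/2)\,a+\sin(\alpha(v) t/2)\,a^*,
\end{equation}
where $a(t)$ is a vertical vector at $\phi_tz$. On the sphere take $a(t)=R_ta$, and let $a^*$ be the horizontal vector $-a/r$. On the group write $\ad v_\mu=\alpha(v)\mathrm j$ and $a=[u,\mu]$ with $u$ in the same root planes. Then $d\phi_{-t}(0,a)=(e^{t\ad v_\mu}u-u,a)$. So we can take $a(t)=e^{-t\ad v_\mu/2}a$ and $a^*=(2\mathrm ju,-\mathrm ja)$. In both cases $\omega(a,a^*)>0$ for $a\ne0$.

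Since $\phi_t^*V$ is Lagrangian for all $t$ and $v$, the form $\omega(a,b^*)$ is symmetric and $V_\alpha^*$ is isotropic. For the same reason the spaces $V_\alpha\oplus V_\alpha^*$ are $\omega$-orthogonal to each other and to the remaining part of $V$, which is invariant. Set $ia=a^*$, and extend this to a compatible complex structure.
\end{proof}

Let $Y$ be a \emph{polynomial} vector field on $M$, that is, its components are polynomials in $y,\bar y$ and matrix coefficients of $G$. Such fields are $C^\infty$ dense. Let $P(z)=\ml z,Y\mr$. For $a\in V_\alpha\otimes\C$ let $U_\pm=\frac12(a\mp ia^*)$, so that $e^{i\alpha(v)t/2}$ times \eqref{rot} is $e^{i\alpha(v)t}U_++U_-$. For $e\in E(v)$ and $\alpha(v)>0$ we define the trigonometric polynomial
$$S_{a,e}(t)=e^{i\alpha(v)t}\,\partial_e\big(U_+(P\circ\phi_t)\big).$$
Here $\partial_e$ is the derivative along the line $z+se$, with $a$ kept constant.

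If $\alpha=2\rho$, we can represent $e$ by an element of $\fg$, and then
\begin{equation}\label{Ssphere}
S_{a,e}(t)=\tfrac i{2r}\,e^{i\rho t}\,\partial_{R_ta}\ml e,Y\mr .
\end{equation}
If $\alpha$ is a root of $G$ and $\mathrm ja=ia$, then $U_+=(u,0)$ and
\begin{equation}\label{Sgroup}
S_{a,e}(t)=\ml e(t),\partial_uY\mr+\ml z(t),\partial_{u'}Y\mr,\qquad u'=\partial_eu .
\end{equation}
The right hand sides are evaluated along the orbit, and $\partial_u$ differentiates the components of $Y$ along a left invariant field.

We say that $Y$ \emph{detects} $(z,v)$ if for every $0\ne e\in E(v)$ some $S_{a,e}$ has a frequency in $(0,\alpha(v))$.

\section{The vector field}

We only consider pairs $(z,v)$ with $v\in\fa_z\cap\fa_+$ and $\frac12\le|v|\le2$. Choose $\alpha_0>0$ such that the largest root of $G$ exceeds $\alpha_0$ on every $v_G\in\ft_+$ with $|v_G|\ge\frac14$. Let $n_0=2\dim M+2(\dim M)^2$, and choose $\ell_0$ with $\alpha_0\ell_0/2\pi>n_0+1$. Let $\cR\subset\ft_+$ be the finite union of the rays through all $v_G\ne0$ with $|v_G|\le 2\ell_0|\Gamma|$ and $\exp v_G=1$. Fix rationally independent numbers
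$$0<c_0<\dots<c_k<2c_0,\qquad c_k<\min(1/100,\,1/\ell_0).$$
We call the rays in $\cR\times\{c_l\}$, $0\le l\le k$, the \emph{short rays}.

Let $C_l$ be the $l$-th coordinate circle of the sphere. The flows of $r+J_l$ and of $J_j$, $j\ne l$, fix the cone $\{(y,-iry):y\in C_l\}$ pointwise. Apply the equivariant Darboux theorem to the manifold of oriented great circles. This gives symplectic coordinates $(\varphi,r,\gamma)$ near the cone, in which $\varphi\in S^1$ is homogeneous of degree $0$, $\gamma=(\gamma_j)_{j\ne l}\in(\C^2)^k$ has degree $\frac12$, and the above flows are diagonal rotations of $\gamma$. The fixed point set of $J_j$ is $\{\gamma_j=0\}$. Let $\mathcal U_l(\kappa)=\{|\gamma|^2\le\kappa^2r\}\subset W$.

For $v$ on a short ray, let $\T$ be the torus generated by $L_{(v_G,0)}$, $r+J_l$ and the $J_j$ with $j\ne l$. We have $y_j=y_j^++y_j^-$, where $y_j^\pm=\frac12(y_j\mp ip_j/r)$ has frequency $c_j\pm c_l$ under $I_v$. Call $j$ a \emph{middle index} if $j\ne l$ and $2d\le j\le k-2d$. For such $j$ and $m\ne j,l$, take the upper sign if $m>j$ and the lower sign if $m<j$. Let $P'$ and $P''$ be the components of $P$ which transform under $\T$ like $\overline{y_m^-}y_j^\pm$ and $\overline{y_m^+}y_j^\pm$. The first has positive and the second negative frequency. Set
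$$G_{jm}=\{y_m^-,P'\}-\{y_m^+,P''\}.$$
This function transforms like $y_j^\pm$, and thus vanishes on $\{\gamma_j=0\}$.

\begin{prop}\label{field}
There exist $\kappa>0$ and a polynomial field $Y$ such that:
\begin{itemize}
\item[(a)] $Y$ detects every pair, except possibly when $v\in\cR\times\{c_l\}$ and $z\in \mathcal U_l(\kappa)$ for some $l$.
\item[(b)] If $z\in \mathcal U_l(\kappa)$ and $v$ has distance $0<\tau\le\kappa$ from $\cR\times\{c_l\}$, then for each $0\neq e\in E(v)$ some $S_{a,e}$ with $\alpha(v)>\alpha_0$ has a frequency in $(0,C\tau)$.
\item[(c)] If $v$ is the unit vector on a short ray, $z\in \mathcal U_l(2\kappa)$, and $\lambda(z)$ lies in a fixed small neighborhood of $v$, then $\sum_m|dG_{jm}(e)|\ge c|\gamma_j||e|$ for all $e\in E(v)$ and all middle indices $j$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1.} Let $w_m$ be a basis of $\fg$, indexed modulo $d$, and
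$$Y_0=\sum_m\re(y_m)\,w_m+\delta_0\sum_{j<m}\re(\bar y_my_j)\,w_{j+m}.$$
Suppose that $\rho\ge2c_k$ and $\delta_0=0$. Given $0\ne e\in\fg$, there are two indices $m$ with $\ml e,w_m\mr\ne0$. The span of these two complex coordinates contains a vector $a\ne0$ normal to $y$ and $p$. By \eqref{Ssphere}, $S_{a,e}$ has a frequency $\rho+c_m\in(0,2\rho)$. Using test functions and compactness, we see that detection of all pairs with $\rho\ge 2c_k$ persists under $C^1$ small perturbations. We fix $\delta_0>0$ accordingly.

For $Y_0$ we have $G_{jm}=c'\,r^{-1}\ml\mu,w_{j+m}\mr\,y_j^\pm+O(|\gamma|^3)$ with a constant $c'\ne0$, because $\{y_m^-,\overline{y_m^-}\}=-\{y_m^+,\overline{y_m^+}\}=-i/r$ at $\gamma=0$. The $w_{j+m}$ with $m>j$, $m\ne l$, span $\fg$, and so do those with $m<j$, $m\ne l$. Also $d(\mu/r)$ is injective on $E(v)$. Hence, for $e\ne0$, the map $(dG_{jm}(e))_m$ vanishes on $\{\gamma_j=0\}$ and has injective derivative in $\gamma_j$ at $\gamma=0$. So (c) holds for all small $\kappa$, uniformly in a $C^3$ neighborhood of $Y_0$. The remaining perturbations stay in these neighborhoods.

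We will use the following standard fact twice. Consider a family of $C^1$ continuous linear functionals of $Y$, depending smoothly on a parameter in a compact subset of an $n$-manifold. Suppose that for each parameter they span a space of dimension greater than $n$. Then the fields which are not a common zero for any parameter form a $C^1$ open set, containing a $C^\infty$ dense set of polynomial fields. Indeed, for a large finite dimensional space of polynomial fields, the common zeros lie in finitely many submanifolds of codimension greater than $n$ of the product with the parameter space. These project to a null set.

\emph{Step 2.} The parameters are a point $(x,y)\in\Gamma\backslash G\times C_l$ and unit vectors
$$u_0\in\Ad_G\cR,\quad (u_1,\rho_1)\in(\fz(u_0)\cap u_0^\perp)\oplus\R,\quad T\in\fz(u_0)^\perp\otimes(\fg\oplus\R)\otimes\C .$$
Regard $\fg\oplus\R$ as the tangent space of $\Gamma\backslash G\times C_l$. Let $F_T$ be the function on this manifold which is linear in $T$ and equals $\ml e,\partial_uY\mr$ for $T=u\otimes e$. Let $S^0(s)$ be the mean over $t$ of the periodic function $F_T(x\exp(tu_0+su_1),e^{-is\rho_1}y)$. The functionals are $\int\bar KS^0$, with $K$ a test function for $(0,\infty)$.

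The closure of the group generated by $(u_0,0)$ and $(u_1,-\rho_1)$ is a torus of dimension at least two. Its orbit is embedded, with finite isotropy, and $\fz(u_0)^\perp$ is normal to it. So, allowing complex $Y$, the restriction of $F_T$ to the orbit is arbitrary. Taking characters which are trivial on the isotropy group and on the circle $\exp\R u_0$, we obtain $S^0=e^{i\nu s}$ for infinitely many $\nu>0$. The functionals therefore span an infinite dimensional space. After perturbing $Y_0$ to $Y_1$, we find finitely many $K$ with $\max_K|\int\bar KS^0|\ge c$ for all parameters.

Now let $(z,v)$ be as in (b). Then $v_\mu=s_0u_0+\tau u_1$ and $\rho=c_l+\tau\rho_1$, with $s_0\in[\frac14,3]$. The motion of $(y,p/r)$ is isometric, so it stays $O(\kappa)$ close to a motion along $C_l$ for all times. Take a root of $G$ with the largest value on $v$. By \eqref{Sgroup}, $S_{a,e}$ is given by the tensor $T=u\otimes e+u'\otimes z$, which is nonzero since $e$ is not radial. Normalizing $T$, we get
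$$\int\tau\bar K(\tau t)S_{a,e}(t)\,dt=\int\bar KS^0+O(\kappa+\tau).$$
Thus (b) holds for small $\kappa$, uniformly in a $C^2$ neighborhood of $Y_1$. We fix such a $\kappa<c_0/2$ with $C\kappa<\alpha_0$.

\emph{Step 3.} The orbit of $z$ projects to the curve $c(t)=(x\exp tv_\mu,R_t\exp_y tw)$, where $w=\rho p/r$, or $w=0$ if $\rho=0$. It remains to consider the $(x,v_\mu,y,w)\in TM$ with $\rho\le2c_k$ which are not in the interior of the set where $z\in\mathcal U_l(\kappa)$ and $\tau\le\kappa$. They form a compact set.

None of these curves has period $\ell\le\ell_0$. Otherwise $\exp(|\Gamma|\ell v_\mu)=1$, so $v_G\in\cR$. The frequencies $c_j\pm\rho$ of the second component are less than $2\pi/\ell_0$ in absolute value, so this component is constant. This forces $y\in C_l$ and $w=-ic_ly$ for some $l$, a case we have removed.

Add to the parameters a unit tensor $T\in v_\mu^\perp\otimes T_{c(0)}M\otimes\C$, where $v_\mu^\perp\subset\fg$. There are at most $n_0$ parameters in all. Transport $T$ along $c$ by left invariance on the group, and by parallel transport followed by $R_t$ on the sphere. Define $S_T(t)$ by pairing it with $\partial Y$ as in \eqref{Sgroup}. The functionals are $\int\bar KS_T$, with $K$ a test function for $(0,\alpha_0)$.

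The curve $c$ is analytic. If two of its arcs coincide, comparing their velocities in $G$ shows that the parameters differ by a translation. So, modulo its period if it has one, $c$ has only countably many double points. Along a short arc we can prescribe the derivatives of $Y$ in the directions $v_\mu^\perp$, using $C^1$ bounded fields supported in shrinking neighborhoods of the arc.

If $c$ is not periodic, dominated convergence shows that every bump function is a weak limit of functions $S_T$. If $c$ has minimal period $\ell>\ell_0$, decompose $T$ under the unitary monodromy, and prescribe derivatives which pair only with one nonzero eigencomponent. We then obtain $e^{i\nu t}$ for all $\nu$ in a coset of $\frac{2\pi}\ell\Z$. In both cases the functionals span a space of dimension greater than $n_0$. A last perturbation gives (a).
\end{proof}

\section{The deformation}

Let $N_0=5000$. On the dense set where $\lambda$ is regular, $P$ has only finitely many weights under the torus generated by the $L_v$ and $J_j$. The frequency of a weight under $I_v$ is an affine function $\nu(v)$. Let $\mathcal A$ be a finite Weyl invariant set of affine functions on $\fa$ which contains the roots, the frequencies of all sums of at most $N_0$ weights of $P$, and defining equations for the line through each short ray.

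Take a Weyl invariant polyhedral norm $|\cdot|'$ close to the Euclidean one, $\delta_1>0$ small and $s$ close to $1$, and let
$$\Pi=\Big\{v: |v|'+\delta_1\sum_{\nu\in\mathcal A}|\nu(v)|\le s\Big\}.$$
We take this polytope so close to the unit ball that Proposition \ref{field}(c) applies wherever it is used below. Each summand is convex, and hence affine on every proper face. So no $\nu\in\mathcal A$ changes sign on a proper face. It follows that each short ray meets $\partial\Pi$ in a vertex, which we call a \emph{short vertex}. We choose $s$ such that, for each short vertex $(v_G,c_l)$, the basic frequency of the circle $\exp tv_G$ is rationally independent of $c_0,\dots,c_k$. The flow of $I_v$ for such a vertex is then dense in $\T$.

Call a vertex $u$ \emph{$\delta$-active} at $z$ if $L_u(z)\ge L_{u'}(z)-\delta|z|$ for all vertices $u'$. Fix $\delta>0$ small compared to $\Pi$. Then the $3\delta$-active vertices at any point lie in a common proper face, and are close to $\lambda(z)/|z|$. They lie in $\fa_z\cap\fa_+$, since otherwise a reflection would produce two active vertices on opposite sides of a wall. Thus $L_u$ is smooth wherever $u$ is $3\delta$-active.

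Let $\vartheta\ge0$ be smooth and convex, with zero set $(-\infty,1-\delta/100]$ and $\vartheta(1)=1$. Define $H_0>0$ by
$$\sum_u\vartheta(I_u/H_0)=1 ,$$
the sum being over all vertices. Locally $H_0$ is a smooth convex function of the $I_u$ with $u$ $\delta$-active. Its differential at $z$ is a positive multiple of $dI_{v(z)}$, where $v(z)\in\partial\Pi$ is a convex combination of these vertices. The multiple is close to $1$ and only rescales time, so we suppress such factors.

Next we define a Hilbert transform. Choose smooth functions $0\le\chi_u\le1$ on $W$, depending only on $\lambda/|z|$, equal to $1$ where $u$ is $2\delta$-active and supported where it is $3\delta$-active. For a set $D$ of vertices let $v_D$ be its barycenter and $\chi_D=\prod_{u\in D}\chi_u\prod_{u\notin D}(1-\chi_u)$. Let $F$ be a Hamiltonian whose weights are among the above sums, and $F=\sum_\nu F_{D,\nu}$ its decomposition into frequencies under $I_{v_D}$. Set
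$$\cH F=-i\sum_D\chi_D\sum_\nu\sgn(\nu)F_{D,\nu}.$$
Then $\cH F$ is smooth, has no new weights, and is real if $F$ is.

Call $v\in\fa_z\cap\fa_+$ \emph{admissible} at $z$ if, near $z$, $\cH$ acts as $-i\sgn\nu(v)$ on each weight with $\nu(v)\ne0$. Since no $\nu$ changes sign on a face, every convex combination of $\delta$-active vertices is admissible, on a neighborhood of uniform size.

Let $\mathcal L_F$ denote the Lie derivative along $X_F$. We construct a real Hamiltonian $f=\sum_{0<n<N_0}\ep^nf_n$ and a complex one $g=\sum_{0<n<N_0}\ep^ng_n$ with
\begin{equation}\label{factor}
\exp(\mathcal L_f)\exp(i\ep\mathcal L_P)=\exp(\mathcal L_g)\mod\ep^{N_0}.
\end{equation}
By the Campbell--Hausdorff formula this means $g_n=f_n+F_n$, where $F_1=iP$ and $F_n$ is a sum of Poisson brackets of $P,f_1,\dots,f_{n-1}$. We set $f_n=-\re F_n-\cH\im F_n$. Then $f_1=-\cH P$, and $g_n=i(1+i\cH)\im F_n$ has only nonnegative frequencies for every admissible $v$. Let $\Theta$ be the time one map of $X_f$, and $V^\ep=\Theta^*V$.

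\begin{prop}\label{pick}
Let $v$ be admissible, $\phi_t$ the flow of $I_v$, and $V_t=\phi_t^*V^\ep$. In an adapted frame the reflection in $V_t(z)$ is
$$Z_0(t)+\sum_{0<n<N_0}\ep^nZ_n(t,z)+O(\ep^{N_0}),$$
where the $Z_n$ are trigonometric polynomials with nonnegative frequencies, whose weights lie in a fixed finite set. For $a\in V_\alpha\otimes\C$ and $e\in E(v)$, the functions $a^TZ_1e$ and $S_{a,e}$ have the same frequencies in $(0,\alpha(v))$.
\end{prop}
\begin{proof}
Since $P$ is linear on the fibres, $\mathcal L_P$ preserves $V$. By \eqref{factor}, $V_t\otimes\C$ is obtained modulo $\ep^{N_0}$ by applying $\exp(\mathcal L_{g\circ\phi_t})$ to $\phi_t^*V\otimes\C$. Write $\cK\otimes\C$ as pairs $(\zeta,\zeta')$, with $\zeta'=\bar\zeta$ for real vectors. Then $\phi_t^*V\otimes\C$ is spanned by the columns of $(Z_0,1)$. Its image is spanned by the columns of $(Z',Z'')$, where $Z''=1+O(\ep)$ and all coefficients have nonnegative frequencies. The reflection is $Z'Z''^{-1}$. All terms are restrictions of smooth functions on the torus, on which the remainder is $O(\ep^{N_0})$ together with all derivatives.

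To first order $V^\ep$ is the graph over $V$ of $\pm\ep$ times the fibre Hessian of $f_1$. Let $\Lambda_\pm F=\partial_e(U_\pm F)$, and write $\alpha$ for $\alpha(v)$. Then
$$a^TZ_1e=\pm2i\,(e^{i\alpha t}\Lambda_++\Lambda_-)(f_1\circ\phi_t).$$
The same expression vanishes for $P$, so $\Lambda_-P_\nu=-\Lambda_+P_{\nu-\alpha}$. Near $z$ we have $f_1=i\sum\sgn(\nu)P_\nu$ up to an invariant function. So for $0<\nu<\alpha$ the coefficient of $e^{i\nu t}$ in $a^TZ_1e$ is $\pm4\Lambda_+P_{\nu-\alpha}$. In $S_{a,e}$ it is $\Lambda_+P_{\nu-\alpha}$.
\end{proof}

If the flow of a Hamiltonian is written as $\phi_t\circ\psi_t$, its Jacobi curve for $V^\ep$ is $d\psi_t^{-1}V_t(\psi_tz)$. More generally, a \emph{drift of size $\sigma$}, $\sigma\le1$, consists of a germ $z(t)$ and symplectic maps $A(t)\colon\cK_{z(t)}\to\cK_{z(0)}$ with $A(0)=1$, whose $n$-th derivatives at $0$ are $O(\sigma^n)$ for $n\le3$.

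Only third order jets enter $Q$. So we can extend $z(t)$ in the form $\tilde z(\sigma t)$, where $\tilde z$ stays close to $z(0)$, equals $z(0)$ outside $[-1,1]$, and has bounded derivatives of each order. For $\eta(t)\in V_t(z(t))$ we compute $\xi$ and $\cE$ in the adapted frame, using this extension.

\begin{lem}\label{drift}
For a drift of size $\sigma$ and $0<\tau\le1$ we have
\begin{align}
Q(A\eta)&=\cE+Q(A\xi)+O\big(\ep\|\xi\|_\sigma^2+\ep^{N_0}\|\xi\|_1^2\big),\label{d1}\\
\tau|\im\xi_1|^2&\le C\big(\cE+\ep^2\tau|\xi_1|^2+\tau^3|\xi_0|^2\big).\label{d2}
\end{align}
If all nonzero $\alpha(v)$ are at least $\tau$, then the part $\xi^\perp$ of $\xi$ orthogonal to $E(v)$ satisfies
\begin{equation}\label{d3}
\|\xi^\perp\|_\tau^2\le C\big(\cE+\ep^2\|\xi\|_\tau^2\big).
\end{equation}
\end{lem}
\begin{proof}
Up to the remainder, $Z-Z_0$ is a finite sum of terms $\ep e^{i\nu t}F(\sigma t)$, where $\nu\ge0$ and $F$ is a constant plus a bump function with bounded derivatives. If a frequency $\nu+\sigma\theta$ of such a term is negative, its absolute value is at most $\sigma|\theta|$. So \eqref{d1} follows from Lemmas \ref{frame} and \ref{integral}.

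For the other claims restrict the integral $\cE$ to $[1/\tau,2/\tau]$, use $Z=Z_0+O(\ep)$, and rescale. In each coordinate we get the $L^2[1,2]$ norm of a function $\im(e^{-i\theta s}(\zeta_0+s\zeta_1))$ with $\theta=\alpha(v)/2\tau$. For $\theta\ge\frac12$ this norm uniformly dominates $|\zeta_0|+|\zeta_1|$. For $\theta\le\frac12$ it uniformly dominates the value $\im\zeta_0$ and the derivative $\im\zeta_1-\theta\re\zeta_0$ at $s=0$.
\end{proof}

\section{Short closed geodesics}

From now on $b=\ep^{1000}$, so that $\ep^{N_0}=b^5$. Fix a short vertex $v^0=(v_G,c_l)$, and write $L=L_{(v_G,0)}$, $I=I_{v^0}$ and $E=E(v^0)$. Proposition \ref{field}(a) gives no information on the closed cone
$$\cX=\{z\in \mathcal U_l(\kappa):v(z)=v^0\},$$
and we now modify $H_0$ near it. We work in the part of $\mathcal U_l(2\kappa)$ where $v^0$ is $\delta/4$-active.

The flow of $L$ is a locally free circle action. The quotient of $\{L=1\}$ is a subset of $\cS\times\C^{2k}$. The second factor has the coordinate $\gamma$, and $\cS$ is the $2d$-dimensional symplectic orbifold of classes of $(x,\mu,\varphi,r)$. We identify $\cK$ with the tangent bundle of the quotient, and Hamiltonians commuting with $L$ with functions on it. The flow of $I$ is trivial on $\cS$ and rotates $\gamma$.

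The orbifold $\cS$ fibres over the compact orbifold $\mathcal C$ of classes of $(x,v^0_\mu,\varphi)$. The fibres lie in the affine spaces
$$\{(\mu,r)\in\fz(v^0_\mu)\oplus\R:\ml\mu,v^0_\mu\mr=1\},$$
on which the isotropy groups act trivially. Their dimension $\dim\fz(v_G)$ is even, since $d$ is. The bundle $E$ projects isomorphically onto their tangent spaces, and its component in $\C^{2k}$ is a real multiple of $\gamma$.

For a function $h$ on $\cS$ with flow $\psi_t$, we say that $h$ is \emph{positive at $z$} if the curve $d\psi_{-t}E(\psi_tz)$ is positive. This is an open condition. It does not depend on $\gamma$, since $\gamma$ is constant along the flow and real multiples of a fixed vector do not contribute to $Q$.

Let $\vartheta_1\ge0$ be smooth and convex with zero set $(-\infty,-\delta/2]$, and
$$\Phi=L\sum_{u\ne v^0}\vartheta_1\big((L_u-L_{v^0})/L\big).$$
Only $\delta$-active vertices contribute. As a function on $\cS$, $\Phi$ is convex on the fibres, since there $L_u$ is convex and $L_{v^0}$ is affine. Fix $a_0>0$ so small that $\{\Phi\le2a_0\}\subset\cS$ is compact and $H_0=I$ near it.

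\begin{lem}\label{slow}
There is a function $h$ on $\cS$ which is convex on the fibres, equals $\Phi$ on $\{\Phi\ge a_0\}$, and is positive at each of its critical points in $\{\Phi\le a_0\}$.
\end{lem}
\begin{proof}
Since $\delta$ is small, the interior of $\{\Phi=0\}$ contains points whose $\lambda$ is fixed by the stabilizer of $v^0$ in the Weyl group. Such a value of $\lambda$ defines a section of $\cS\to\mathcal C$. We take it as the origin of the fibre coordinate $q$. Let $U$ be a function on $\mathcal C$ with finitely many critical points \cite{Wa}. For a small section $q^0$ and small $\delta_2>0$ let
$$h_0=\tfrac12|q-q^0|^2+\delta_2U .$$
Its critical points are the points of the graph of $q^0$ over the critical points of $U$.

Near a critical point of $U$ choose an invariant orthonormal frame $e_i$ of the fibres. Choose invariant functions $x_i$ on $\mathcal C$ which vanish there and satisfy $dx_i=\omega(\cdot,e_i)$ at $q=0$. This is possible because the fibres are isotropic. Let $\mathbb J$ be an invertible skew matrix, which exists since the fibre dimension is even, and locally take $q^0=\delta_3\mathbb Jx$. The matrix of Poisson brackets of the components of $q-q^0$ at the critical point is $F=F_0\pm2\delta_3\mathbb J$, with $F_0$ independent of $\delta_3$. It is invertible for small $\delta_3\ne0$. For $\delta_2=0$ and $\xi_0,\xi_1\in E$, formula \eqref{QA} gives
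$$Q=3|\xi_1|^2\pm3\ml\xi_1,F\xi_0\mr+|F\xi_0|^2,$$
which is positive definite. This persists for small $\delta_2$.

On $\{\Phi\le a_0\}$ let $h$ be a regularized maximum of $\Phi$ and $a_0/2+\delta_4h_0$, with $\delta_4>0$ small. We can arrange that it equals the first function for $\Phi\ge3a_0/4$ and the second for $\Phi\le a_0/4$. In between, both have positive radial derivative in $q$, so there are no further critical points.
\end{proof}

Let $\Sigma$ be the compact set of points of $\{\Phi\le a_0\}$ at which $h$ is not positive, and let
$$h_\ep=h+\ep^{3/4}|z| .$$
Since $X_h\ne0$ on $\Sigma$, each point of $\Sigma$ has a flow box with $\dim E\le d$ functions $\theta$ such that $X_{h_\ep}\theta=1$ and their differentials are independent on $E$. We prescribe them on a transversal, independently of $\ep$. They can be chosen invariant under the isotropy group, because it fixes $E$ and $X_h$.

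As $\dim\cS=2d$, this cover has a finite refinement consisting of $2d+1$ families of disjoint open sets. There are at least $k-4d\ge d(2d+1)$ middle indices, since $d\ge6$. So we obtain cutoff functions $\chi_j$ on $\cS$, labelled by middle indices and supported in $\{\Phi<2a_0\}$, and functions $\theta_j$ defined near their supports, with
\begin{equation}\label{clocks}
X_{h_\ep}\theta_j=1,\qquad \sum_j\chi_j^2\,d\theta_j(e)^2\ge c|e|^2\quad\text{for }e\in E\text{ near }\Sigma .
\end{equation}
All their derivatives are bounded independently of $\ep$.

Let $\beta_j$ be one of the two complex coordinates of $\gamma_j$, with symplectic form $\im\bar\beta\beta'$. The flow of $I$ multiplies it by $e^{i\nu_jt}$, where $\nu_j\ne0$. Let $\nu_*=\ep^{-30}b$, and let $\chi$ be a bump function on $\C$ equal to $1$ on the unit disc. Define
\begin{gather*}
h'=\ep^{10}b^2\sum_j\chi_j\,\chi(\beta_j/b)\,\re\big(\bar\beta_j\,e^{i(\nu_j+\nu_*)\theta_j/b}\big),\\
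H=H_0+\sum_{\cX}\chi_{\cX}\,(bh_\ep+h').
\end{gather*}
The last sum runs over the short vertices. The $\chi_\cX$ are fixed cutoff functions of degree zero with disjoint supports, equal to $1$ near $\cX$.

The next lemma shows that the deformation of Section 4 already produces curvature away from $\{\gamma_j=0\}$. With $V_t$ defined by the flow of $I$, let $\Delta_z(e)=\sup_t\dist(e,V_t(z))$.

\begin{lem}\label{static}
For small $\ep$, all $z$ near $\cX$ with $L(z)=1$, all $e\in\cK_z$ and all middle indices $j$,
$$\ep\,\big(|\gamma_j||e|+|d\gamma_j(e)|\big)\le C\Delta_z(e).$$
\end{lem}
\begin{proof}
We can assume that $\Delta=\Delta_z(e)\le\ep|e|$. Then $e=e_0+O(\ep|e|)$ with $e_0\in E$, by Lemma \ref{adapted}. The differential of $y_m\circ\Theta\circ\phi_t$ vanishes on $V_t$, and the flow is dense in $\T$. So every Fourier component $F$ of $y_m\circ\Theta$ under $\T$ satisfies $|dF(e)|\le C\Delta$.

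Let $F_j$ be the pair of components of $y_j\circ\Theta$ which transform like $F_j^0=(y_j^+,y_j^-)$. Let $\ep\tilde G_m$ be the component of $y_m\circ\Theta$ which transforms like $G_{jm}$. Then $F_j=F_j^0+O(\ep)$ and $\tilde G_m=iG_{jm}+O(\ep)$, with all derivatives. All these functions vanish on $\{\gamma_j=0\}$, of which $F_j^0$ and $F_j$ are defining functions. Hence $iG_{jm}=aF_j^0$ and $\tilde G_m=\tilde aF_j$ for real linear maps $a,\tilde a$, with $\tilde a=a+O(\ep)$ in $C^1$. Since $dF_j^0(e_0)=0$,
$$d\tilde G_m(e)=d\tilde a(e)F_j+O(\Delta)=i\,dG_{jm}(e_0)+O(\ep|\gamma_j||e|+\Delta).$$
The left hand side is $O(\Delta/\ep)$. Proposition \ref{field}(c) now gives $|\gamma_j||e|\le C\Delta/\ep$. Finally $|d\gamma_j(e)|\le C(|dF_j(e)|+|\gamma_j||e|)$.
\end{proof}

\section{Proof of Theorem A}

By Lemma \ref{crit} it suffices to show that, for small $\ep$, all Jacobi curves of $H$ with respect to $V^\ep$ are positive. Suppose that this fails for a sequence $\ep\to0$ at points $z$. After normalizing we can assume that $z\to z_*$. We pass to subsequences freely, and constants may depend on $z_*$. When $z_*\in\cX$ we normalize by $L=1$.

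\subsection{The point $z_*$ lies in none of the sets $\cX$}\label{regular}

The velocities $v(z)\to v_*=v(z_*)$ are admissible, and $Y$ detects $(z_*,v_*)$. We claim that $\cE\ge c\ep^2\|\xi\|_1^2$ for the flow of $I_{v(z)}$.

Otherwise we can assume that $\|\xi\|_1=1$, $\cE=o(\ep^2)$ and $\xi\to\zeta$. Then $\zeta=Z_0\bar\zeta$, so $\zeta_0,\zeta_1\in E(v_*)$. Let $a\in V_\alpha\otimes\C$ with $\alpha(v_*)>0$, and let $K$ be a test function for $(0,\alpha(v_*))$. By Cauchy--Schwarz,
$$\int\bar K\,a^T(\xi-Z\bar\xi)=O(\sqrt\cE)=o(\ep).$$
The terms $\xi$ and $Z_0\bar\xi$ contribute nothing, since their frequencies are $0$ and $\alpha(v(z))$. Dividing by $\ep$ we get $\int\bar K\,a^TZ_1\zeta=0$. Thus neither $a^TZ_1\zeta_0$ nor $a^TZ_1\zeta_1$ has a frequency in $(0,\alpha(v_*))$. By Proposition \ref{pick} this contradicts detection.

By \eqref{d1} and \eqref{shear}, the Jacobi curves of $H_0$ satisfy $Q\ge c\ep^2\|\xi\|_1^2$. Those of $H$ differ from them by $O(b)$ in $C^3$. This is clear for $bh_\ep$. On the support of $h'$ we have $H_0=I$, and relative to the flow of $I$ the orbit has speed $O(b)$. The $n$-th derivatives of $h'$ are $O(b^{3-n})$, and differentiating along the flow of $I$ preserves these bounds. So the Hessian of $h'$ and its time derivatives along the orbit are $O(b)$ as well. Since $b\ll\ep^2$, the Jacobi curves of $H$ are positive, a contradiction.

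\subsection{The point $z_*$ lies in $\cX$}\label{setup}

Near $z_*$ we have $H=H_0+bh_\ep+h'$. We first separate the effect of $h'$.

On its support, write the flow of $H$ as that of $I$ composed with the flow of the time dependent function $bh_\ep+h'_t$, where
$$h'_t=\ep^{10}b^3\sum_j\chi_j\,\chi(u_j)\re(\bar u_je^{i\Psi_j}),\qquad u_j=\frac{\beta_j}b,\quad\Psi_j=\frac{(\nu_j+\nu_*)\theta_j}b-\nu_jt .$$
Let $(z(t),A(t))$ be its orbit and inverse linearized flow, and $(z_1(t),A_1(t))$ those of $bh_\ep$ alone. We regard $A$ and $A_1$ as matrices, using Darboux coordinates on $\cS$ together with $\gamma$.

The gradient of $h'_t$ is $O(\ep^{10}b^2)$. By \eqref{clocks}, along $z(t)$ we have
$$\dot z=O(b),\qquad \dot u_j=O(\ep^{10}b),\qquad\dot\Psi_j=\nu_*+O(\ep^{10}b),$$
and each further time derivative contributes a factor $O(\nu_*)$. Hence, with $B'$ the Hessian of $h'_t$ along the orbit,
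\begin{equation}\label{sizes}
B'^{(n)}=O(\ep^{10}b\,\nu_*^n),\qquad (z-z_1)^{(n)}(0)=O(b^{n+1/2})\quad(n\le3).
\end{equation}

The Jacobi curve is $A(t)V_t(z(t))$. For $\eta(t)\in V_t(z(t))$, Lemma \ref{frame} gives
\begin{equation}\label{split}
Q(A\eta)=Q_1+Q_2,\qquad Q_1=Q(A_1\eta),\quad Q_2=Q(A\xi)-Q(A_1\xi).
\end{equation}
Off the support of $h'$ we let $Q_1$ be the value of $Q$ on the Jacobi curve, and $Q_2=0$. In the next two subsections we prove
\begin{equation}\label{Q1}
Q_1\ge\tfrac12\cE+c\ep^2\|\xi\|_b^2-C\ep^{-1}b^3|\xi_0|^2,
\end{equation}
where the last term is present only if $z_*$ projects to $\Sigma$.

We will use several frames, which on the support of $h'$ differ by drifts of size $b$. Such a change multiplies $\|\xi\|_b$ by a bounded factor, and preserves the affine part on $[0,1]$ up to $O(b|\xi_1|+b^2|\xi_0|)$.

\subsection{The estimate for $Q_1$ when $\Phi(z_*)\le a_0$}

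We apply Lemma \ref{drift} to $v^0$ and the drift $(z(t),A_1(t))$, which has size $b$. By \eqref{QA}, $|Q(A_1\xi)|\le C\|\xi\|_b^2$.

If $z_*\notin\Sigma$, then $h$ is positive at $z_*$. By \eqref{sizes} and continuity, $Q(A_1\xi)\ge c\|\xi\|_b^2$ when $\xi_0,\xi_1\in E$. So in general $Q(A_1\xi)\ge c\|\xi\|_b^2-C\|\xi^\perp\|_b^2$. By \eqref{d3} with $\tau=b/\sqrt\ep$, the last term is $o(\cE+\|\xi\|_b^2)$. Now \eqref{d1} gives \eqref{Q1}.

If $z_*\in\Sigma$, we only use that $B\ge c\ep^{3/4}b$ on $E$, which follows from the convexity of $h$ and the strict convexity of $|z|$ on the fibres. Then \eqref{QA} gives
$$Q(A_1\xi)\ge c\ep^{3/4}b|\xi_1|^2-C\ep^{-3/4}\big(b|\xi_1^\perp|^2+b^3|\xi_0|^2\big).$$
By \eqref{d3} with $\tau=b/\ep$,
$$\ep^{-3/4}b|\xi_1^\perp|^2\le C\ep^{1/4}\big(\cE+\ep b|\xi_1|^2+\ep^{-1}b^3|\xi_0|^2\big),$$
and again \eqref{Q1} follows from \eqref{d1}.

\subsection{The estimate for $Q_1$ when $\Phi(z_*)>a_0$}

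Here $H_0+bh=H_0+b\Phi$ is a convex function of commuting Hamiltonians. Its linearization at $z$ is $I_v$, where
$$v=v^0+o(1)\,(v_G,0)+\tau w,\qquad cb\le\tau\to0,$$
and $v^0+w$ is a convex combination of $\delta$-active vertices other than $v^0$. A root or weight whose value at $v^0$ is nonzero keeps its sign at $v$. If its value at $v^0$ is zero, then by rational independence its linear part vanishes on $(v_G,0)$, and its value at $v$ is $\tau$ times its value at $v^0+w$. So $v$ is admissible.

The function $|z|$ commutes with all these Hamiltonians. By \eqref{sizes}, the curve defining $Q_1$ is therefore obtained from the distributions $V_t$ of $I_v$ by a drift $A_2$ of size $\sigma=\ep^{3/4}b$, followed by a shear. Up to errors $O(b^{n+1/2})$ in the $n$-th derivatives, the drift is that of the flow of $\sigma|z|$. We discard the shear by \eqref{shear}. Since the fibre Hessian of $|z|$ is positive on $V=\R^n$,
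$$Q(A_2\xi)\ge c\sigma|\xi_1|^2-C\sigma|\im\xi_1|^2-C\sigma^3|\xi_0|^2 .$$
Applying \eqref{d1}, and \eqref{d2} at a large fixed multiple of $\sigma$, we obtain
$$Q_1\ge\tfrac34\cE-C\ep^{9/4}b^3|\xi_0|^2 .$$
So \eqref{Q1} follows once we show that $\cE\ge c\ep^2\|\xi\|_\tau^2$.

Suppose not. We argue as in \ref{regular}, in the time $s=\tau t$. We can assume that $\xi(s/\tau)\to\zeta(s)\ne0$, $w\to w_*$ and $\int|\xi-Z\bar\xi|^2s^{-4}ds=o(\ep^2)$. Let $v_*=v^0+\delta_5w_*$ with $\delta_5>0$ small and fixed. It is admissible, lies on $\partial\Pi$ and differs from $v^0$, so it is not on a short ray. The terms of order zero give $\zeta_0,\zeta_1\in E(v_*)$.

Now let $a\in V_\alpha\otimes\C$ with $\alpha(v^0)>0$, and integrate against a test function $K(s)$ for $(0,\infty)$. The terms of order zero contribute nothing. The drift disappears in the limit, since $\sigma/\tau\to0$. So do the weights whose frequency at $v^0$ is nonzero. We conclude that the remaining part of $a^TZ_1\zeta_i$, $i=0,1$, has no positive frequency under $I_{v_*}$. For small $\delta_5$ the discarded weights have no frequencies in $(0,C\delta_5)$ either. This contradicts Propositions \ref{pick} and \ref{field}(b).

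\subsection{The estimate for $Q_2$}

If $z$ is not in the support of $h'$ and $z_*\notin\Sigma$, then \eqref{Q1} finishes the proof. In all other cases $H_0=I$ near $z$, and we use the Darboux frame of \ref{setup}. By \eqref{QA} and \eqref{sizes},
$$|Q_2|\le C\ep^{10}\big(b|\xi_1|^2+\ep^{-60}b^3|\xi_0|^2\big).$$
If $\cE+b|\xi_1|^2\ge\ep^{-60}b^3|\xi_0|^2$, then \eqref{Q1} gives $Q_1+Q_2>0$. So we can assume that
$$|\xi_0|=1,\qquad \cE+b|\xi_1|^2\le\ep^{-60}b^3 .$$

In the adapted frame and for $0\le t\le1$, we have $\xi-Z\bar\xi=\sum_\nu e^{i\nu t}F_\nu(t)+O(b^5)$, where $\nu$ runs over a fixed finite set of frequencies of $I$. Each $F_\nu$ is affine up to $O(b|\xi_1|+b^2)$. The functions $e^{i\nu t}$ and $te^{i\nu t}$ are linearly independent on $[0,1]$, and hence
$$\Delta_{z(t)}(\xi(t))\le C\sum_\nu|F_\nu(t)|+Cb^5\le C\big(\sqrt\cE+b|\xi_1|+b^2\big)\le C\ep^{-30}b^{3/2}.$$
In particular $\xi_0$ is $O(\ep)$ close to $E$. Lemma \ref{static}, applied at $t=0$ and $t=1$, gives
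\begin{equation}\label{small}
|\beta_j|+|d\beta_j(\xi_0)|+|d\beta_j(\xi_1)|\le b^{1.4}
\end{equation}
for all middle indices $j$.

Thus $\chi(u_j)=1$ near $z$, and
$$B'(\zeta,\zeta')=\ep^{10}b\sum_j\re\big(d\bar\beta_j(\zeta)\Lambda_j(\zeta')+d\bar\beta_j(\zeta')\Lambda_j(\zeta)+\bar u_j\,\Xi_j(\zeta,\zeta')\big).$$
Here, with $\nu_j'=\nu_j+\nu_*$,
\begin{align*}
\Lambda_j&=b\,d(\chi_je^{i\Psi_j})=e^{i\Psi_j}\big(i\nu_j'\chi_j\,d\theta_j+O(b)\big),\\
\Xi_j&=b^2\Hess(\chi_je^{i\Psi_j})=e^{i\Psi_j}\big(-\nu_j'^2\chi_j\,d\theta_j^2+O(b)\big).
\end{align*}
Along the orbit $\dot\Lambda_j=i\nu_*\Lambda_j+O(b)$ and $\dot\Xi_j=i\nu_*\Xi_j+O(b)$. At $t=0$, \eqref{small} and Hamilton's equations give
$$u_j=O(b^{0.4}),\qquad\dot u_j=-i\ep^{10}b\,\chi_je^{i\Psi_j},\qquad\ddot u_j=i\nu_*\dot u_j+O(\ep^{10}b^2).$$

Write $A^{-1}\dot A=N_1+N'$, where $N'$ corresponds to $B'$. In \eqref{QA}, the terms of $Q_2$ in which $B'$ is not differentiated are $O(\ep^{10})\|\xi\|_b^2$ by \eqref{sizes}. Hence
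$$Q_2=\dot B'(3\xi_1+N_1\xi_0+N'\xi_0,\,\xi_0)+\tfrac12\ddot B'(\xi_0,\xi_0)+O(\ep^{10})\|\xi\|_b^2 .$$
By the formulas above,
$$\dot B'(\zeta,\xi_0)=\ep^{10}b\sum_j\re\big(d\bar\beta_j(\zeta)\dot\Lambda_j(\xi_0)\big)+O(\ep^{20}b^2|\zeta|).$$
For $\zeta=\xi_1$ this belongs to the error by \eqref{small}. The same holds for $\zeta=N_1\xi_0$, since $h_\ep$ does not depend on $\gamma$. Put $D=\sum_j\nu_j'^2\chi_j^2\,d\theta_j(\xi_0)^2$. Since $d\beta_j(N'\xi_0)=i\ep^{10}b\Lambda_j(\xi_0)$, we get, up to $O(\ep^{10}b^3)$,
\begin{align*}
\dot B'(N'\xi_0,\xi_0)&=\ep^{20}b^2\nu_*D,\\
\ddot B'(\xi_0,\xi_0)&=\ep^{10}b\sum_j\re\big(\ddot{\bar u}_j\Xi_j+2\dot{\bar u}_j\dot\Xi_j\big)(\xi_0,\xi_0)=(-1+2)\,\ep^{20}b^2\nu_*D .
\end{align*}
Therefore
$$Q_2=\tfrac32\,\ep^{-10}b^3D+O(\ep^{10})\|\xi\|_b^2 .$$
The error is absorbed by the term $c\ep^2\|\xi\|_b^2$ in \eqref{Q1}. We always have $D\ge0$. If $z_*\in\Sigma$, then $D\ge c$ by \eqref{clocks}, and the first term outweighs $C\ep^{-1}b^3$. Thus $Q_1+Q_2>0$ in all cases. This contradiction proves Theorem A. \qed

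\end{document}
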